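# A second-moment proof of alignment for the aggregation equation on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frouvelle and Liu proved that every measure solution of the alignment equation on the sphere with nonzero mean converges to a Dirac mass, possibly accompanied by one antipodal atom. We give a proof of about one page that uses only first derivatives. It rests on one inequality: the second moment in any fixed direction varies at most twice as fast as the length of the mean. We also give a short proof of their convergence rates for finitely many particles.

## 1. The theorem

Let $\mathbb S$ be the unit sphere of $\mathbb R^n$, and let $P_v=I-v\otimes v$ for $v\in\mathbb S$. We consider a weakly continuous family of probability measures $(f_t)_{t\ge0}$ on $\mathbb S$ that solves, in the weak sense,

$$
\partial_t f+\nabla_v\cdot(f\,P_vJ)=0,\qquad J(t)=\langle v\rangle. \tag{1}
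$$

Here and below, $\langle\cdot\rangle$ denotes integration in $v$ against $f_t$.

A *characteristic* is a solution on $\mathbb S$ of $\dot v=P_vJ(t)$. Its flow $\Phi_t$ is a diffeomorphism of $\mathbb S$. Beyond calculus, we use only the standard representation of a solution of a continuity equation with a bounded Lipschitz velocity field [1, §8.1]:

$$
\langle\varphi\rangle=\int\varphi\circ\Phi_t\,df_0\qquad\text{for all }\varphi\in C(\mathbb S). \tag{2}
$$

In particular, averages may be differentiated along characteristics.

**Theorem 1** (Frouvelle–Liu [6, Theorem 1]). *Let $f_0$ be any probability measure on $\mathbb S$ with $J(0)\ne0$.*

1. *The function $|J|$ is nondecreasing, and $\Omega=J/|J|$ converges to some $\Omega_\infty\in\mathbb S$.*
2. *There is exactly one $v_{\rm back}\in\mathbb S$ such that $\Phi_t(v_{\rm back})\to-\Omega_\infty$. Every other characteristic converges to $\Omega_\infty$.*
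3. *The mass $m=f_0(\{v_{\rm back}\})$ satisfies $m<\frac12$, and $f_t$ converges weakly to $(1-m)\delta_{\Omega_\infty}+m\delta_{-\Omega_\infty}$.*

### Previous work

Benedetto, Caglioti and Montemagno [2] proved the theorem on the circle, and Frouvelle and Liu [6] proved it in all dimensions. The main difficulty is the convergence of $\Omega$, since the energy dissipation directly gives only $\dot\Omega\in L^2(0,\infty)$.

Both proofs differentiate the mean direction twice. In [6], this leads to an unstable differential equation for $|\dot\Omega|$. Its forcing term is shown to be integrable, and a lemma on bounded solutions of such equations yields $\dot\Omega\in L^1$. The point $v_{\rm back}$ is then constructed as a limit of backward trajectories, after a separate proof that attraction to $\Omega_\infty$ is locally uniform.

Other methods apply to finite particle systems [7, 8], or give quantitative convergence for initial data with a density [5, 9]. For general measures, later papers quote the theorem from [6]. Examples are [3] and the recent paper [4], which also controls the motion of $\Omega$ near synchronization. The proof in [6] is the simplest previous proof of the full statement that I know.

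### What is new

The new ingredient is the inequality

$$
\left|\frac{d}{dt}\big\langle(u\cdot v)^2\big\rangle\right|\le 2\,\frac{d}{dt}|J|
\qquad\text{for every fixed }u\in\mathbb S. \tag{$*$}
$$

Since $|J|\le1$, it shows at once that the second moments converge, and this fixes the limiting axis. We never differentiate $\Omega$. The second-derivative computation, the unstable equation and the integrability lemma all disappear from the proof of Theorem 1. Locally uniform attraction is not needed either, because $v_{\rm back}$ is found by intersecting preimages of a single hemisphere.

Some ingredients come from the earlier proofs. The monotonicity of $|J|$, the use of the cancellation $\langle P_\Omega v\rangle=0$, and the repulsion argument for uniqueness of $v_{\rm back}$ appear in both [2] and [6]. The band and nested-set arguments in Step 3 streamline the argument with arcs in [2].

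## 2. Proof of Theorem 1

### Step 1. The inequality $(*)$

Since $\dot J=\langle P_vJ\rangle$, we have

$$
\tfrac12\tfrac{d}{dt}|J|^2=\big\langle |J|^2-(J\cdot v)^2\big\rangle\ge0 .
$$

Thus $r=|J|$ is nondecreasing, with a limit $\lambda\in(0,1]$. Writing $c=\Omega\cdot v$, we get

$$
\dot r=r\,\langle1-c^2\rangle. \tag{3}
$$

Fix $u\in\mathbb S$ and put $x=u\cdot v$, $a=u\cdot\Omega$ and $q_u=\langle x^2\rangle$. Along characteristics $\dot x=r(a-cx)$, so

$$
\dot q_u=2r\,\langle x(a-cx)\rangle .
$$

Since $\langle x\rangle=ra=a\langle c\rangle$, the quantity $a(x-ca)$ has mean zero. Adding it inside the average gives

$$
\dot q_u=2r\,\big\langle 2ax-c(a^2+x^2)\big\rangle
=r\,\big\langle(1-c)(a+x)^2-(1+c)(a-x)^2\big\rangle .
$$

Now $(a\pm x)^2\le|\Omega\pm v|^2=2(1\pm c)$. Hence both products in the last average lie in $[0,\,2(1-c^2)]$. By (3), $|\dot q_u|\le2\dot r$, which is $(*)$.

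In particular $\dot q_u$ is integrable, so $q_u(t)$ converges for every $u\in\mathbb S$.

### Step 2. The mean direction converges

By (3), $\int_0^\infty\langle1-c^2\rangle\,dt=\log(\lambda/r(0))<\infty$. So there are times $t_k\to\infty$ along which $\langle c^2\rangle\to1$. Passing to a subsequence, we may assume that $\Omega(t_k)$ converges. From now on, $u$ denotes its limit.

Since $|q_u-\langle c^2\rangle|\le2|u-\Omega|$, we have $q_u(t_k)\to1$. By Step 1, $q_u(t)\to1$ as $t\to\infty$. Therefore

$$
r^2\big(1-(u\cdot\Omega)^2\big)=|\langle P_uv\rangle|^2\le\langle|P_uv|^2\rangle=1-q_u\longrightarrow0 .
$$

So $|u\cdot\Omega|\to1$. By continuity, $u\cdot\Omega$ eventually has constant sign, and this sign is positive because $\Omega(t_k)\to u$. Thus $\Omega\to u=:\Omega_\infty$ and $J\to\lambda u$.

### Step 3. The characteristics

*Every characteristic tends to $u$ or to $-u$.* Along a characteristic, $x=u\cdot v$ satisfies

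$$
\dot x=J\cdot P_vu\ge\lambda(1-x^2)-|J-\lambda u| .
$$

Hence for each $\delta\in(0,1)$ there is a time $T_\delta$, the same for all characteristics, such that

$$
\dot x\ge\tfrac\lambda2(1-\delta^2)\qquad\text{whenever } t\ge T_\delta\text{ and }|x|\le\delta. \tag{4}
$$

After $T_\delta$, if $x$ is ever in the band $[-\delta,\delta]$, it leaves through the top in finite time and never returns. So $|x|>\delta$ for all large $t$. As $\delta$ is arbitrary, $|x|\to1$, and by continuity $v\to u$ or $v\to-u$.

*At least one tends to $-u$.* The sets

$$
K_t=\{v_0\in\mathbb S:\ u\cdot\Phi_t(v_0)\le0\}
$$

are compact, and they are nonempty because $\Phi_t$ is onto. They decrease for $t\ge T_{1/2}$, since by (4) a positive $x$ stays positive. So $\bigcap_{t\ge T_{1/2}}K_t$ contains a point $v_{\rm back}$. Its characteristic cannot tend to $u$, so it tends to $-u$.

*At most one tends to $-u$.* For two characteristics $v$ and $w$, differentiating $|v-w|^2=2-2\,v\cdot w$ gives

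$$
\tfrac{d}{dt}|v-w|^2=-J\cdot(v+w)\,|v-w|^2. \tag{5}
$$

If both tend to $-u$, then $-J\cdot(v+w)\to2\lambda>0$. Thus $|v-w|^2$ is eventually nondecreasing and tends to $0$, so it vanishes for large $t$. Since $\Phi_t$ is injective, $v(0)=w(0)$.

### Step 4. The limit measure

By (2), Step 3 and dominated convergence,

$$
\langle\varphi\rangle\longrightarrow(1-m)\varphi(u)+m\varphi(-u)\qquad\text{for all }\varphi\in C(\mathbb S).
$$

This is the asserted weak convergence. Taking $\varphi(v)=u\cdot v$ gives $1-2m=\lambda>0$, so $m<\frac12$. ∎

### Two remarks

**Sharpness.** The constant $2$ in $(*)$ is optimal for $n\ge2$. For two equal masses placed symmetrically about $u$, we have $q_u=r^2$. Hence $\dot q_u=2r\dot r$, and $r<1$ can be arbitrarily close to $1$.

**Well-posedness.** The proof applies to any solution of (1). For completeness, there is exactly one solution for each $f_0$. By (2), solving (1) is equivalent to solving

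$$
\dot X=J_X-(J_X\cdot X)X,\qquad J_X=\int X\,df_0,\qquad X(0)=\mathrm{id},
$$

in the Banach space $C(\mathbb S;\mathbb R^n)$. The right side is Lipschitz on bounded sets, so Picard's theorem applies. The identity $\frac{d}{dt}(1-|X|^2)=-2(J_X\cdot X)(1-|X|^2)$ keeps $|X|=1$, so the solution is global.

## 3. Rates for finitely many particles

This section is not needed for Theorem 1. It recovers the second theorem of [6]. The original proof treats two cases separately, and handles an antipodal particle using invariant cones and Farkas' lemma. We keep its idea of studying the velocity of the antipodal trajectory. Because that trajectory exists whether or not it carries mass, one argument covers both cases, and no convexity is needed.

Let $m_1,\dots,m_N>0$ have sum $1$. Let $v_1,\dots,v_N$ start at distinct points of $\mathbb S$ and solve

$$
\dot v_i=P_{v_i}J,\qquad J=\sum_{i=1}^N m_iv_i,\qquad J(0)\neq0 .
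$$

Theorem 1 applies to $f_t=\sum_i m_i\delta_{v_i(t)}$. Put

$$
u=\Omega_\infty,\qquad b(t)=\Phi_t(v_{\rm back}),\qquad G=\{i:\ v_i(0)\ne v_{\rm back}\}.
$$

There are two possibilities:

- $G$ contains every index, and $\lambda=1$.
- $G$ omits exactly one index $i_0$. Then $v_{i_0}=b$ and $\lambda=1-2m_{i_0}>0$.

**Theorem 2** ([6, Theorem 2]). *There are vectors $a_i\perp u$, for $i\in G$, such that $\sum_{i\in G}m_ia_i=0$ and, as $t\to\infty$,*

$$
\begin{aligned}
v_i&=\big(1-\tfrac12|a_i|^2e^{-2\lambda t}\big)u+e^{-\lambda t}a_i+O(e^{-3\lambda t})\qquad(i\in G),\\
b&=-u+O(e^{-3\lambda t}),\\
\Omega&=u+O(e^{-3\lambda t}).
\end{aligned}
$$

The factor $\frac12$ is missing from the arXiv statement in [6]. It is forced by $|v_i|=1$.

**Proof.** All sums and maxima run over $G$. Set

$$
z_i=v_i+b,\qquad s=\max_i|z_i|,\qquad D=\max_{i,j}|v_i-v_j|,\qquad y=\dot b=P_bJ .
$$

All of these tend to $0$ by Theorem 1.

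*Geometric estimates.* Since $\sum m_i=1-m$ and $\lambda=1-2m$, we have

$$
J=-\lambda b+\sum m_iz_i,\qquad b\cdot z_i=\tfrac12|z_i|^2 .
$$

It follows that $J\cdot b=-\lambda+O(s^2)$ and

$$
J\cdot z_i=O(s^2),\qquad J\cdot v_i=\lambda+O(s^2),\qquad y=\sum m_iz_i+O(s^2). \tag{6}
$$

As $|z_i-z_j|\le D$, the last relation gives $(1-m)s\le|y|+D+O(s^2)$. Since $s\to0$,

$$
s=O(|y|+D). \tag{7}
$$

*The antipodal velocity.* Differentiating $y=J-(J\cdot b)b$ gives

$$
\dot y=P_b\dot J-(J\cdot b)y-|y|^2b .
$$

We also have $y=\sum m_iP_bz_i$ and $P_b\dot J=y-\sum m_i(J\cdot v_i)P_bz_i$. Therefore

$$
\dot y=y-|y|^2b-\sum m_i(J\cdot z_i)P_bz_i .
$$

Take the scalar product with $y$, which is orthogonal to $b$. By (6), (7) and $y\to0$, there is a constant $C$ such that, for large $t$,

$$
y\cdot\dot y\ge|y|^2-C|y|\big(|y|^3+D^3\big)\ge-C|y|D^3 .
$$

Thus $\frac{d}{dt}\sqrt{|y|^2+\eta}\ge-CD^3$ for every $\eta>0$. Integrating to infinity and letting $\eta\to0$ yields, for large $t$,

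$$
|y(t)|\le C\int_t^\infty D(\tau)^3\,d\tau. \tag{8}
$$

*The rates.* Since $J\cdot v_i\to\lambda$, identity (5) gives $D=O(e^{-\lambda t/2})$. By (7) and (8), $s$ decays exponentially. So $J\cdot v_i-\lambda$ is integrable by (6), and (5) now gives $D=O(e^{-\lambda t})$. Using (8) and (7) again,

$$
y=O(e^{-3\lambda t}),\qquad s=O(e^{-\lambda t}).
$$

Integrating $\dot b=y$ gives $b=-u+O(e^{-3\lambda t})$. Hence

$$
P_uJ=P_bJ+O(|b+u|)=O(e^{-3\lambda t}).
$$

Since $J\to\lambda u$, this gives $\Omega=u+O(e^{-3\lambda t})$.

*The expansion.* The vector $p_i=P_uv_i=P_u(z_i-b)$ is $O(e^{-\lambda t})$. By (6),

$$
\dot p_i=P_uJ-(J\cdot v_i)p_i=-\lambda p_i+O(e^{-3\lambda t}).
$$

Therefore $p_i=e^{-\lambda t}a_i+O(e^{-3\lambda t})$ for some $a_i\perp u$. For large $t$ we have $v_i=\sqrt{1-|p_i|^2}\,u+p_i$, which gives the stated expansion. Finally,

$$
\sum m_ip_i=P_uJ-mP_ub=O(e^{-3\lambda t}),
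$$

so $\sum m_ia_i=0$. ∎
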